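\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fN}{\mathfrak N}
\newcommand{\cL}{\mathcal L}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Dcris}{\mathbf D_{\rm cris}}
\newcommand{\cyc}{\langle\chi_{\rm cyc}\rangle}

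\begin{document}

\title{The $p$-adic Gross--Zagier theorem via twists of rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $p$-adic Gross--Zagier formula for newforms of even weight and non-critical slope, in the generality obtained by B\"uy\"ukboduk and Neamti. Like them, we compare Heegner classes with Beilinson--Flach elements. We do so only at anticyclotomic characters of large infinity type, where the unknown periods do not depend on the newform, and we then pass to a limit. This avoids the study of a CM family at its Eisenstein point, as well as the anticyclotomic main conjecture. We also determine the constant in the formula without a non-vanishing hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an imaginary quadratic field $K$ of odd discriminant $-D<-3$ and class number $h_K$, and a prime $p>3$ with $p\mathcal O_K=\p\p^c$ split. Let $f\in S_{k+2}(\Gamma_0(N))$ be a normalised newform, and put $r=\frac k2+1$. We work under the following hypotheses.
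\begin{itemize}
\item[\textbf{Heeg})] Every prime factor of $N$ splits in $K$.
\item[\textbf{Slope})] Either $p\nmid N$ and $\alpha$ is a simple root of $X^2-a_p(f)X+p^{k+1}$ with $\ord_p(\alpha)<k+1$, or else $p\,\|\,N$ and $\alpha=a_p(f)\neq p^{k/2}$.
\item[\textbf{Im})] The image of the residual representation $\overline\rho_f$ is not solvable.
\end{itemize}
The $p$-adic $L$-function $L_p(f_{\alpha/K},s)$, the height pairing $h_f$ and the Heegner class $z_f$ are recalled in \S\ref{ss:L}, \S\ref{s:heights} and \S\ref{s:heegner}.

\begin{lthm}\label{main}
Under these three hypotheses,
\[
\frac{d}{ds}L_p(f_{\alpha/K},s)\Big|_{s=\frac k2+1}
=(-1)^{\frac k2}\,\frac{h_f(z_f,z_f)}{(4D)^{\frac k2}}\times
\begin{cases}
\bigl(1-p^{k/2}/\alpha\bigr)^4&\text{if }p\nmid N,\\
4&\text{if }p\,\|\,N.
\end{cases}
\]
\end{lthm}

\begin{remark}
The main theorem of \cite{BN} is this identity up to a non-zero algebraic factor independent of $f$, together with the assertion that the factor is $1$ under a non-vanishing hypothesis (NV). It assumes that $p\nmid h_K$ and that the image of $\rho_f$ contains ${\rm SL}_2(\ZZ_p)$, which implies (\textbf{Im}). Simplicity of $\alpha$ is assumed in \cite[\S6]{BN} as well. We need neither (NV) nor the condition on $h_K$.

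Families of $p$-adic $L$-functions and of Heegner classes admit several normalisations, and the rescaling factors displayed in \cite{BN} (for $L_p$, and for $z_f$ when $p\mid N$) are not literally ours. We fix $L_p$ by \eqref{eq:LK}, which in weight two is the normalisation of Perrin-Riou and Kobayashi with which \cite{BN} compares. When $p\mid N$ we fix $z_f$ by \eqref{eq:Z0}.
\end{remark}

\subsection{An overview}

\subsubsection{Earlier work}
For ordinary forms the formula is due to Perrin-Riou \cite{PR} in weight two and to Nekov\'a\v r \cite{Ne95} in higher weight. Disegni \cite{Dis} allowed multiplicative reduction, and Kobayashi \cite{Ko13,Ko14} treated non-ordinary forms of weight two. These proofs compare an analytic kernel with a generating series of heights.

The general case is due to B\"uy\"ukboduk and Neamti \cite{BN}, who carried out a proposal of Bertolini, Darmon and Venerucci \cite[Remark 1.3]{BDV}. One computes the height of a Beilinson--Flach element by a formula in the style of Rubin \cite{Rub}, and compares this element with a Heegner class by means of the Bertolini--Darmon--Prasanna formula. Related comparisons appear in \cite{Cas}. We take this plan from \cite{BDV,BN}, and also the idea of evaluating a universal constant on one example.

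In \cite{BN} the comparison is made over a CM family which passes through an Eisenstein series of weight one. This requires the structure of the Galois representation of the family at that point \cite{BDV,BSTW}, a lift of the Beilinson--Flach elements to cuspidal cohomology, and a duality for big logarithms in several variables. The resulting factor is evaluated in \cite{BDV} using Katz's $p$-adic $L$-function and a rationality theorem for a weight one period. The Selmer group is controlled by the anticyclotomic main conjecture of \cite{KO}. None of this is used below.

\subsubsection{Outline of the proof}
Let $\chi_j$ be an anticyclotomic character of infinity type $(j,-j)$, where $j$ is a large integer which is $p$-adically small. Its theta series is a classical cusp form, and the twist of $f$ by $\chi_j$ has analytic rank zero.
\begin{itemize}
\item At $\chi_j$, the Heegner class and the Beilinson--Flach element lie on one line, and both are measured by the same complex $L$-value. This value cancels from Rubin's formula. What remains is an identity $\Lambda_f(j)=C_jH_f(j)$ between a derivative and a height, with $C_j$ independent of $f$ (Proposition~\ref{prop:key}).
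\item We neither compute nor interpolate the periods which make up $C_j$. Instead we exhibit one form of weight two whose Heegner point has non-zero height (Proposition~\ref{prop:aux}). This forces $C_j$ to converge.
\item In the limit we obtain Theorem~\ref{main} up to a constant depending only on $K$ and $p$ (Theorem~\ref{thm:const}).
\end{itemize}
No earlier $p$-adic Gross--Zagier formula is used up to this point. As in \cite{BN}, a known case then evaluates the constant: we apply Kobayashi's theorem to our one auxiliary form. Unlike \cite{BN}, we learn that the constant is non-zero only at this last step.

Sections \ref{s:prelim}--\ref{s:heegner} state the results that we quote, in a common normalisation. The proof is in \S\ref{s:proof}.

\section{Preliminaries}\label{s:prelim}

\subsection{Basic set-up}
Fix embeddings of $\overline\QQ$ in $\CC$ and $\CC_p$, the second inducing $\p$. Let $G_p\subset G_K$ be the resulting decomposition group and $c$ the complex conjugation. Coefficients lie in a sufficiently large finite extension $E$ of $\QQ_p$. The cyclotomic character has Hodge--Tate weight $+1$, and $\cyc$ is its projection to $1+p\ZZ_p$. All pairs $(f,\alpha)$ satisfy (\textbf{Heeg}) and (\textbf{Slope}). Hypothesis (\textbf{Im}) is used only in \S\ref{ss:end}.

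For a newform $F$, let $V_F^*$ be the homological realisation of Deligne's representation. Put $V=V_f^*(1-r)$. We give $V$ the skew pairing $V\times V\to E(1)$ defined by Poincar\'e duality on $X_0(N)$ and the $k$-th tensor power of the Weil pairing. The Petersson norm of $f$ is taken on $\Gamma_0(N)$.\footnote{Several of our references use $\Gamma_1(N)$, with auxiliary level when $N$ is small. Changing the level multiplies $\langle f,f\rangle^{-1}$ and the vector $\eta_f$ below by the same index, so their formulae are unaffected.} We write $w_f$ for the Atkin--Lehner eigenvalue and $\varepsilon_f=(-1)^rw_f$ for the root number of $f$.

\subsection{Theta series}\label{ss:theta}
Let $J=\{h_K(p-1)p^n:n\geq0\}$. Its elements are even, and they tend to $0$ in $\ZZ_p$ as they grow. For $j\in J$ and an ideal $\fa$ with $\fa^{h_K}=(x)$, put
\[
\psi_j(\fa)=x^{2j/h_K},\qquad \chi_j(\fa)=\psi_j(\fa)\,\mathbf N\fa^{-j},\qquad g_j=\sum_\fa\psi_j(\fa)q^{\mathbf N\fa}.
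\]
Then $g_j$ is a cuspidal newform of weight $2j+1$, level $D$ and quadratic character $\epsilon_K$. We stabilise it at its unit root $\psi_j(\p^c)$.

Using geometric Frobenius elements, we view $\chi_j$ as a character $G_K\to1+p\ZZ_p$. It is crystalline, of weight $-j$ at $\p$ and $j$ at $\p^c$. For each $j$ separately, fix an isomorphism $V_{g_j}^*(-j)\simeq\Ind_K^\QQ\chi_j$. As a $G_p$-module this is $\chi_j^{-1}\oplus\chi_j$, and the ordinary submodule is $\chi_j^{-1}$.

The $\chi_j$, and the $q$-expansions of the stabilised $g_j$, are the values at $t=j$ of analytic families $\chi_t$ and $g_t$ over a closed disc $B$ about $0$. We shrink $B$ freely. The character $\chi_0$ is trivial.

\begin{defn}
For quantities depending on $(f,\alpha)$ and $j$, we write $X\doteq Y$ if $X=C_jY$ for some $C_j\in\CC_p^\times$ which depends only on $K$, $p$ and $j$. In particular, $C_j$ may not depend on $k$ or $N$.
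\end{defn}

\subsection{Local duality}\label{ss:local}
The root $\alpha$ determines a triangulation
\[
0\to\DD^+\to\mathbf D^\dagger_{\rm rig}(V|_{G_p})\to\DD^-\to0 .
\]
Here $\DD^+$ is crystalline of weight $r$ with Frobenius $\alpha/p^r$, and $\DD^-$ is its Tate dual. Let $\chi$ be trivial, or let $p\nmid N$ and $\chi=\chi_j^{\pm1}$. The Frobenius of the twist $\DD^\pm(\chi)$ is neither $1$ nor $p^{-1}$: it has complex absolute value $p^{-1/2}$ if $p\nmid N$, and it is $-1$ or $-p^{-1}$ otherwise. Hence
\begin{equation}\label{eq:local}
H^0(\DD^\pm(\chi))=H^2(\DD^\pm(\chi))=0,\qquad \dim H^1(\DD^\pm(\chi))=1.
\end{equation}

Suppose that $p\nmid N$. The differential $\omega_f$ is a linear form on $\Dcris(V)$, and it is non-zero on $\Dcris(\DD^+)$ because the slope is non-critical. Let $\eta_f$ be the linear form which kills $\Dcris(\DD^+)$ and has Poincar\'e pairing $1$ with $\omega_f$. The corresponding vectors $\omega_g,\eta_g$ for $g=g_j$ are non-zero linear forms on $\Dcris(\chi_j^{-1})$ and $\Dcris(\chi_j)$ respectively.

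Let $m=j-r\geq0$. The modules $\DD^+(\chi_j)$ and $\DD^-(\chi_j^{-1})$ are Tate duals, of weights $-m$ and $m+1$. Put $P=(1-\varphi)(1-p^{-1}\varphi^{-1})^{-1}$. The Bloch--Kato maps \cite{Nak} give isomorphisms
\begin{align*}
\ell^+&=m!\,\langle P\exp^*(\,\cdot\,),\omega_f\otimes\eta_g\rangle\colon H^1(\DD^+(\chi_j))\to E,\\
\ell^-&=\tfrac{(-1)^m}{m!}\,\langle P\log(\,\cdot\,),\eta_f\otimes\omega_g\rangle\colon H^1(\DD^-(\chi_j^{-1}))\to E.
\end{align*}
These are specialisations of Perrin-Riou's big logarithm \cite[Theorem 7.1.4]{LZ}.

\begin{lemma}\label{lem:tate}
The local Tate pairing satisfies $\langle x,y\rangle\doteq(-1)^r\ell^-(x)\,\ell^+(y)$.
\end{lemma}

\begin{proof}
By the definition of $\exp^*$, the left side is the de Rham pairing of $\log x$ with $\exp^*y$. The two Frobenius eigenvalues have product $p^{-1}$, so the two scalars $P$ are mutually inverse. The pairing of $\Dcris(\DD^-)$ with $\Dcris(\DD^+)$ is $\eta_f\otimes\omega_f$, up to a universal sign. The pairing of $\Dcris(\chi_j^{-1})$ with $\Dcris(\chi_j)$ is a multiple of $\omega_g\otimes\eta_g$ which does not involve $f$. Finally $(-1)^m=(-1)^r$.
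\end{proof}

\subsection{Coleman families}\label{ss:fam}
For a newform $F$ of level prime to $p$, with chosen root $\alpha_F$ and other root $\beta_F$, put
\[
e(F)=(1-\beta_F/\alpha_F)(1-\beta_F/p\alpha_F).
\]
If $p$ divides the level exactly, put $e(F)=-1$.

Let $\mathbf f$ be the Coleman family through $(f,\alpha)$, over a small affinoid disc $U$. We write $f_\kappa$ for the newform at a classical point $\kappa\in U$. The representations $V$ of the forms $f_\kappa$ and their triangulations are the fibres of a family $\mathbb V$ over $U$; see \cite[\S4.6]{LZ} and \cite{Liu}.\footnote{In \cite{LZ,JLZ} the discs are centred at $p$-old points. The constructions of the families use only that the centre is non-critical and \'etale over weight space, which holds for $p$-new $f$. They are used in this generality in \cite{BDV,BN}. We use no reciprocity law at a $p$-new point.} At $p$-old points, the identification is made by the stabilisation map ${\rm Pr}^\alpha_*$.

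The family $\mathbb V$ carries a skew pairing which specialises to $e(f_\kappa)^{-1}$ times the Poincar\'e pairing of $f_\kappa$. It is the dual of the pairing $\alpha^{-1}\{x,W_py\}$ on cohomology of level $\Gamma_0(p)$ at $p$, which varies analytically (see \cite[\S4.6]{LZ} and \cite{Bel}). Indeed $W_p=-\alpha$ at a $p$-new point, while $\{{\rm Pr}^{\alpha*}x,W_p{\rm Pr}^{\alpha*}y\}=\alpha\, e(f_\kappa)\{x,y\}$ at a $p$-old point; compare \cite[Proposition 10.1.1]{KLZ}.

\subsection{\texorpdfstring{$p$-adic $L$-functions}{p-adic L-functions}}\label{ss:L}
An ordered pair of families has a Rankin--Selberg $p$-adic $L$-function, analytic in both weights and in the cyclotomic variable; see \cite[Theorem 2.7.4]{KLZ}, \cite{Loe} and Urban's appendix to \cite{AI}. The Galois representation of the second family plays no part in its definition. We write $e(F)^{-1}\cL(F,G,s)$ for its specialisation at a pair $(F,G)$.

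If $F,G$ have weights $a>b$, and their levels are prime to $p$ and to each other, then for integers $b\leq s<a$,
\begin{equation}\label{eq:RS}
\cL(F,G,s)=\prod_{\gamma=\alpha_G,\beta_G}\Bigl(1-\frac{p^{s-1}}{\alpha_F\gamma}\Bigr)\Bigl(1-\frac{\beta_F\gamma}{p^s}\Bigr)\cdot
\frac{\Gamma(s)\Gamma(s-b+1)\,L(F,G,s)}{\pi^{2s-b+1}(-i)^{a-b}\,2^{2s+a-b}\langle F,F\rangle}.
\end{equation}
Near an integer $s_0$, the variable $s$ stands for the character $x\mapsto x^{s_0}\langle x\rangle^{s-s_0}$. We set
\begin{equation}\label{eq:LK}
L_p(f_{\alpha/K},s)=-i\sqrt D\;\cL(f,g_0,s),\qquad
\Lambda_f(t)=-i\sqrt D\;\frac{\partial}{\partial s}\cL(f,g_t,s)\Big|_{s=r+t}.
\end{equation}
In weight two, the period of $L_p(f_{\alpha/K},s)$ is thus the usual $8\pi^2\langle f,f\rangle/\sqrt D$. The function $\Lambda_f$ is analytic on $B$, and $\Lambda_f(0)$ is the left side of Theorem~\ref{main}.

For $p\nmid N$ and $j\geq r$ we shall meet the algebraic number
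\[
M_f(j)=\Gamma(j+r)\,\Gamma(j-r+1)\Bigl(1-\frac{a_p(f)\chi_j(\p)}{p^r}+\frac{\chi_j(\p)^2}{p}\Bigr)^2\frac{L(f,g_j,r+j)}{\pi^{2j+1}\langle g_j,g_j\rangle}.
\]
Take $(a,b,s)=(2j+1,2r,r+j)$ in \eqref{eq:RS}. The power of $2$ is then $2^{4j+1}$, so
\begin{equation}\label{eq:M}
\cL(g_j,f,r+j)\doteq(-1)^rM_f(j).
\end{equation}

\section{Selmer groups and height pairings}\label{s:heights}

Global cohomology is taken with ramification restricted to the primes dividing $NDp$. Let $\chi$ be as in \S\ref{ss:local}. For $v\nmid p$, all groups $H^i(K_v,V\otimes\chi)$ vanish. Indeed, by local-global compatibility the inertia invariants of $V\otimes\chi^{\pm1}$ have weight $-1$ or $-2$.

Write $\res$ for restriction to $G_p$. Complex conjugation gives an isomorphism $x\mapsto x^c$ from $H^1(K,V\otimes\chi)$ to $H^1(K,V\otimes\chi^{-1})$. We identify the localisation of $x$ at $\p^c$ with $\res x^c$, and put
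\[
\Sel(\chi)=\{x\in H^1(K,V\otimes\chi):\ \res x\in H^1(\DD^+(\chi)),\ \res x^c\in H^1(\DD^+(\chi^{-1}))\}.
\]
By \eqref{eq:local}, this is the first cohomology group of the Selmer complex attached to $\DD^+$. The Bockstein map of the cyclotomic deformation, followed by global duality, defines the height pairing \cite{Ne06,Ben}
\[
h_f\colon\Sel(\chi)\times\Sel(\chi^{-1})\to E .
\]
The construction works over affinoid algebras and commutes with specialisation. Heights of classes which vary analytically over $B$ or $U$ are therefore analytic functions.

For trivial $\chi$ we have $\Sel(\chi)=H^1_{\rm f}(K,V)$, and $h_f$ is the height of \cite{Ne93} for the splitting of the Hodge filtration given by $\DD^+$; see \cite{Ben}. We scale the cyclotomic logarithm, independently of $f$, so that in weight two $h_f$ is the pairing over $K$ of \cite{Ko13,Ko14}.

Let $\mathbf x\in H^1(K,V\otimes\chi\cyc^{-s})$ be analytic near $s=0$, with $\mathbf x(0)\in\Sel(\chi)$. The image of $\res\mathbf x$ in $H^1(\DD^-(\chi\cyc^{-s}))$ vanishes at $s=0$. By \eqref{eq:local} it equals $s\mathbf y$ for a unique $\mathbf y$, and we put $\partial\mathbf x=\mathbf y(0)$. Define $\partial\mathbf x^c$ likewise.

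\begin{theorem}[Rubin's formula]\label{thm:rubin}
There is a constant $\epsilon\neq0$, depending only on the scaling of the logarithm, such that
\[
h_f(\mathbf x(0),y)=\epsilon\,\bigl(\langle\partial\mathbf x,\res y\rangle+\langle\partial\mathbf x^c,\res y^c\rangle\bigr)\qquad\text{for all }y\in\Sel(\chi^{-1}).
\]
\end{theorem}

See \cite[Proposition 11.3.15]{Ne06} and, for triangulations, \cite[Theorem 4.13]{BB}. The reason is formal. The Bockstein of $\mathbf x(0)$ is the obstruction to deforming it as a Selmer class. Since it deforms globally, the obstruction is the boundary of $(\partial\mathbf x,\partial\mathbf x^c)$, and the boundary map is adjoint to localisation.

\section{Beilinson--Flach elements}\label{s:BF}

In this section $p\nmid N$, $j\in J$ satisfies $j\geq r$, and $g=g_j$.

\subsection{Reciprocity laws}

\begin{theorem}[Kings--Loeffler--Zerbes, Loeffler--Zerbes]\label{thm:BF}
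There is a class $\mathbf b\in H^1(K,V\otimes\chi_j\cyc^{-s})$, analytic near $s=0$, with the following properties.
\begin{itemize}
\item[i)] The image of $\res\mathbf b$ in $H^1(\DD^-(\chi_j\cyc^{-s}))$ is zero.
\item[ii)] If $\mathbf b(0)\in\Sel(\chi_j)$, then $\ell^-(\partial\mathbf b^c)\doteq(-1)^r\Lambda_f(j)$.
\item[iii)] $\ell^+(\res\mathbf b(0))\doteq(-1)^rM_f(j)$.
\end{itemize}
\end{theorem}

\begin{proof}
We translate the statements of \cite{LZ}. They apply because $f$ and $g$ are cusp forms of weight at least two, with non-critical stabilisations at simple roots. Take the Beilinson--Flach element of $(f,g)$ over the cyclotomic tower \cite[Theorem A]{LZ}, near the twist $n=r+j-1$. By \S\ref{ss:theta},
\[
V_f^*\otimes V_g^*(-n)\simeq\Ind_K^\QQ(V\otimes\chi_j),
\]
so Shapiro's lemma turns it into a class over $K$. It depends on an auxiliary integer $d>1$, through a smoothing factor whose value at $s=0$ is $d^2-d\,\epsilon_K(d)\neq0$. Dividing by this number gives $\mathbf b$. Part (i) is \cite[Theorem 7.1.2]{LZ}.

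The reciprocity law \cite[Theorem 7.1.5]{LZ} computes the big logarithm of the image of $\res\mathbf b^c$ in the cohomology of $\DD^-$. Paired with $\eta_f\otimes\omega_g$, the result is
\[
(-1)^{n+1}u(s)\,\cL(f,g,r+j+s),\qquad u(0)=1,
\]
where $u$ is the normalised smoothing factor. (The vector $\eta_{\mathbf f}$ used there specialises to $\eta_f$ divided by $e(f)$ and by the Atkin--Lehner pseudo-eigenvalue. The latter occurs on both sides and cancels.) The big logarithm is linear over functions of $s$ and specialises to $\ell^-$. Dividing by $s$ gives (ii).

Interchanging $f$ and $g$ multiplies the element at the twist $n$ by $(-1)^n$, up to a universal sign \cite[Proposition 5.2.3]{KLZ}. This cancels the sign in the reciprocity law for $(g,f)$, which therefore reads $\ell^+(\res\mathbf b(0))\doteq\cL(g,f,r+j)$. Now (iii) follows from \eqref{eq:M}.
\end{proof}

\subsection{Vanishing of a Selmer group}

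\begin{defn}
We call $f$ \emph{generic} if $p\nmid N$, if $V|_{G_p}$ is not a direct sum of two characters, and if some element of $G_\QQ$ acts on $V$ as a non-trivial unipotent.
\end{defn}

\begin{theorem}[Loeffler--Zerbes]\label{thm:LZ}
If $f$ is generic and $L(f,g,r+j)\neq0$, then $\res$ is injective on $H^1(K,V\otimes\chi_j)$.
\end{theorem}

\begin{proof}
The weights of $V\otimes\chi_j$ at $\p$ are $r-j$ and $1-r-j$, and both are at most $0$. So the Bloch--Kato subspace is zero at $\p$, and by duality it is everything at $\p^c$. Thus $\ker(\res)=H^1_{\rm f}(\QQ,W)$, where $W=V\otimes\Ind_K^\QQ\chi_j$ is self-dual.

By \cite[Theorem 8.2.1]{LZ}, the non-vanishing of the critical value implies that this group is zero, under the following conditions.
\begin{itemize}
\item[(a)] Both forms have distinct roots at $p$, and the form of higher weight has a non-critical stabilisation.
\item[(b)] The form of lower weight is not locally a sum of two characters at $p$.
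\item[(c)] No product of a root of $f$ and a root of $g$ equals $p^{r+j-1}$ or $p^{r+j}$.
\item[(d)] Some $\tau\in G_{\QQ(\mu_{p^\infty})}$ has $\dim W/(\tau-1)W=1$.
\end{itemize}
The form of higher weight is $g$, so (a) and (b) hold. The products in (c) have absolute value $p^{r+j-1/2}$.

For (d), let $\tau$ act on $V$ as a non-trivial unipotent. It fixes $\mu_{p^\infty}$, since $\det V$ is the cyclotomic character. Inertia at a prime dividing $D$ acts trivially on $V$ and non-trivially on $K$, so we may arrange that $\tau\notin G_K$. Then $\tau$ has eigenvalues $1$ and $-1$ on $\Ind_K^\QQ\chi_j$, and (d) follows.
\end{proof}

\section{Big Heegner classes}\label{s:heegner}

\subsection{Heegner cycles}
Choose an ideal $\fN$ with $\mathcal O_K/\fN\simeq\ZZ/N\ZZ$, and an elliptic curve $A$ with complex multiplication by $\mathcal O_K$. The Heegner cycle is the $\frac k2$-th power of the graph of $\sqrt{-D}$, placed in the fibre $A^k$ over the point $(A,A[\fN])$ of $X_0(N)$. For $p\nmid N$, let $z_f\in H^1_{\rm f}(K,V)$ be the $f$-component of its Abel--Jacobi image, corestricted from the Hilbert class field \cite{Ne95}. By \cite[Proposition 6.2]{Ne92},
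\begin{equation}\label{eq:conj}
z_f^c=-\varepsilon_f\,z_f .
\end{equation}

\subsection{Variation in families}
Jetchev, Loeffler and Zerbes \cite[Theorem A and \S6]{JLZ} interpolate generalised Heegner classes by a Selmer class for $\mathbb V\otimes\chi_t$ over $U\times B$. We normalise it as a sum over the class group, and write $Z_{f_\kappa}(t)$ for its value at $(\kappa,t)$. When $p\nmid N$,
\begin{equation}\label{eq:Z0}
Z_f(0)=\pm\Bigl(1-\frac{p^{k/2}}{\alpha}\Bigr)^{\nu}\frac{z_f}{(2\sqrt{-D})^{k/2}}
\end{equation}
with $\nu=2$. This is \cite[Theorem 5.4.1]{JLZ}, combined with the comparison of generalised and classical cycles in \cite[\S4.1]{BDP17}.

When $p\,\|\,N$, the class $Z_f(0)$ is $\alpha^{-1}$ times a generalised Heegner class of $f$ \cite[Proposition 5.3.1]{JLZ}. Following \cite{BN}, we then take $z_f$ to be a multiple of that class. We choose the multiple for which \eqref{eq:Z0} holds with $\nu=1$, so that the Euler factor is $2$.

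In both cases Theorem~\ref{main} is the identity
\begin{equation}\label{eq:goal}
\Lambda_f(0)=h_f(Z_f(0),Z_f(0)).
\end{equation}

\begin{theorem}[Bertolini--Darmon--Prasanna, Castella--Hsieh, Jetchev--Loeffler--Zerbes]\label{thm:BDP}
Suppose that $p\nmid N$. For all large $j\in J$,
\[
\ell^+(\res Z_f(j))^2\doteq w_f\,\chi_j(\fN)\,M_f(j)\neq0 .
\]
\end{theorem}

\begin{proof}
By \cite[Theorem B]{JLZ}, the big logarithm of $\res Z_f(t)$ is, up to sign, the square-root $p$-adic $L$-function of \cite{BDP13}. At $t=j$ this logarithm is $\ell^+$, except that $\eta_g$ is replaced by a basis defined in terms of $A$. The change of basis does not involve $f$.

The square of the value at $\chi_j$ is given by \cite[Theorems 5.5 and 5.9]{BDP13}, for a form of weight $2r$ differentiated $j-r$ times. The Gamma factors, the Euler factor and the $L$-value in that formula are those of $M_f(j)$. The root number denoted there by $w(f,\chi)$ is $(-1)^jw_f\chi_j(\fN)^{-1}$.\footnote{Conventions which interchange $\fN$ and $\fN^c$ invert $\chi_j(\fN)$. We use only that this factor is analytic in $j$ and equals $1$ at $j=0$.} All the other factors, including the complex and $p$-adic periods, depend only on $K$, $p$ and the total weight $2j$.

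Finally, this $p$-adic $L$-function is a non-zero bounded measure on the Galois group of the anticyclotomic $\ZZ_p$-extension, by \cite[Theorem 3.9]{CH}, which rests on \cite{Hsi}. So it has only finitely many zeros.
\end{proof}

\section{\texorpdfstring{The $p$-adic Gross--Zagier formula}{The p-adic Gross-Zagier formula}}\label{s:proof}

\subsection{The formula at twists of rank zero}
For $p\nmid N$, define an analytic function on $B$ by
\[
H_f(t)=-\varepsilon_f\,\chi_t(\fN)^{-1}\,h_f\bigl(Z_f(t),Z_f(t)^c\bigr).
\]
By \eqref{eq:conj} and \eqref{eq:Z0}, $H_f(0)$ is the right side of \eqref{eq:goal}. Consider the condition
\begin{itemize}
\item[\textbf{Inj})] $p\nmid N$, and $\res$ is injective on $H^1(K,V\otimes\chi_j)$ for all large $j\in J$.
\end{itemize}
Generic forms satisfy it, by Theorems~\ref{thm:LZ} and~\ref{thm:BDP}.

\begin{proposition}\label{prop:key}
There is a sequence $(C_j)_{j\in J}$, depending only on $K$ and $p$, with the following property. If $(f,\alpha)$ satisfies {\rm(\textbf{Inj})}, then
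\[
\Lambda_f(j)=C_j\,H_f(j)\qquad\text{for all large }j\in J.
\]
\end{proposition}

\begin{proof}
Put $z=Z_f(j)$ and $b=\mathbf b(0)$. Both $\res z$ and $\res b$ lie on the line $H^1(\DD^+(\chi_j))$, the latter by Theorem~\ref{thm:BF}(i). Let $\lambda=\ell^+(\res z)$ and $\mu=\ell^+(\res b)$. Theorem~\ref{thm:BDP} shows that $\lambda\neq0$, and (\textbf{Inj}) gives
\[
\lambda\,b=\mu\,z .
\]
In particular $b\in\Sel(\chi_j)$, so Rubin's formula applies to $\mathbf b$ and $z^c$. We have $\partial\mathbf b=0$ by Theorem~\ref{thm:BF}(i). Lemma~\ref{lem:tate} and Theorem~\ref{thm:BF}(ii) then give
\[
h_f(b,z^c)\doteq\langle\partial\mathbf b^c,\res z\rangle\doteq(-1)^r\,\ell^-(\partial\mathbf b^c)\,\lambda\doteq\lambda\,\Lambda_f(j).
\]
Multiplying by $\lambda$, we get $\mu\,h_f(z,z^c)\doteq\lambda^2\Lambda_f(j)$. By Theorems~\ref{thm:BF}(iii) and~\ref{thm:BDP}, this reads
\[
(-1)^rM_f(j)\,h_f(z,z^c)\doteq w_f\,\chi_j(\fN)\,M_f(j)\,\Lambda_f(j).
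\]
Now cancel $M_f(j)\neq0$ and recall that $\varepsilon_f=(-1)^rw_f$.
\end{proof}

\subsection{An auxiliary form}
The last step of the next proof uses the known device of comparing the two heights at a supersingular prime; see \cite{Ko13} and \cite{AKS}.

\begin{proposition}\label{prop:aux}
There is a newform $\theta$ of weight two, with a choice of root at $p$, which satisfies {\rm(\textbf{Heeg})}, {\rm(\textbf{Slope})} and {\rm(\textbf{Inj})}, and for which $H_\theta(0)\neq0$.
\end{proposition}

\begin{proof}
\emph{Choice of $\theta$.} By Dirichlet's theorem there are arbitrarily large primes $q$ such that $q\equiv7\pmod 8$, $q\equiv1\pmod D$, and $-q$ is not a square modulo $p$. Let $\theta\in S_2(\Gamma_0(q^2))$ be the newform attached to a canonical Hecke character of $\QQ(\sqrt{-q})$. The prime $q$ splits in $K$, so (\textbf{Heeg}) holds. As $p$ is inert in $\QQ(\sqrt{-q})$, we have $a_p(\theta)=0$, and both roots $\pm\sqrt{-p}$ satisfy (\textbf{Slope}).

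The twist of $\theta$ by a fundamental discriminant $d$ prime to $q$ has root number $(\frac2q)\,{\rm sign}(d)={\rm sign}(d)$. Hence $L(\theta,1)\neq0$ by \cite{MR}. By \cite[Theorem 2.2]{MY}, a twist of root number $-1$ has non-zero central derivative once $q$ is large in terms of $d$. Taking $d=-D$, we may assume that $L(\theta_{/K},s)$ has a simple zero at $s=1$.

Let $A_\theta$ be the abelian variety of $\theta$. By \cite{GZ,KL}, the Heegner point has infinite order and spans $A_\theta(K)\otimes\QQ$ over the Hecke field, and the Tate--Shafarevich group is finite. A point of infinite order has non-zero logarithm at $\p$. After replacing $\theta$ by a Galois conjugate, we may assume that the $\theta$-component of this logarithm is non-zero. Writing $V$ for the representation of $\theta$ and $z=z_\theta$, we then have
\[
H^1_{\rm f}(K,V)=Ez,\qquad \res z^c=\pm\res z\neq0 .
\]

\emph{Condition} (\textbf{Inj}). Let $x\in H^1(K,V)$ satisfy $\res x=0$. The local invariants of $x\cup z$ sum to zero, so $\langle\res x^c,\res z^c\rangle=0$. The class $\res z^c$ spans the line $H^1_{\rm f}(\QQ_p,V)$, which is its own annihilator. So $x$ lies in $H^1_{\rm f}(K,V)=Ez$, and $\res x=0$ forces $x=0$.

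The mapping fibre of $\mathbf R\Gamma(K,V\otimes\chi_t)\to\mathbf R\Gamma(\QQ_p,V\otimes\chi_t)$ is a perfect complex on $B$ which commutes with specialisation \cite{Pot}. At each $t$, its $H^1$ surjects onto $\ker(\res)$. At $t=0$ this $H^1$ vanishes, by the previous paragraph and because $H^0(\QQ_p,V)=0$. By semicontinuity it vanishes for all but finitely many $t$.

\emph{The height.} Let $\sigma_\pm\colon\Dcris(V)/{\rm Fil}^0\to\Dcris(V)$ be the splittings given by the two Frobenius eigenlines, and let $h_\pm$ be the corresponding heights. A change of splitting affects only the local heights above $p$. By \cite[\S4]{Ne93} (see \cite{AKS} for details), $h_+(z,z)-h_-(z,z)$ is a non-zero multiple of
\[
\sum_{y=z,\,z^c}\bigl[\log\res y,\ (\sigma_+-\sigma_-)\log\res y\bigr]_{\rm dR}.
\]
The two terms are equal. They are non-zero, because $\sigma_+-\sigma_-$ is an isomorphism onto the line ${\rm Fil}^0$, which is dual to $\Dcris(V)/{\rm Fil}^0$. So $h_\theta(z,z)\neq0$ for at least one root $\alpha$. For this root, $H_\theta(0)=(1-\alpha^{-1})^4h_\theta(z,z)\neq0$.
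\end{proof}

\subsection{Passage to the limit}\label{ss:end}
Fix $\theta$ as in Proposition~\ref{prop:aux}, and put $C=\Lambda_\theta(0)/H_\theta(0)$. The following lemma reduces Theorem~\ref{main} to generic forms.

\begin{lemma}\label{lem:generic}
If $f$ satisfies {\rm(\textbf{Im})}, then all but finitely many classical members $f_\kappa$ of $\mathbf f$ are generic and satisfy {\rm(\textbf{Slope})}.
\end{lemma}

\begin{proof}
The slope $\sigma$ and the residual representation are constant on $U$. If the weight of $f_\kappa$ exceeds $2\sigma+2$, then its level is prime to $p$ and its other root has valuation greater than $\sigma$. So (\textbf{Slope}) holds. By (\textbf{Im}), no $f_\kappa$ has complex multiplication.

If $\sigma>0$, neither root is a unit, so $f_\kappa$ is locally irreducible at $p$. If $\sigma=0$, we use the theorem of Ghate and Vatsal \cite{GV}. It states that only finitely many classical members of a non-CM Hida family are locally split, provided that the residual representation is $p$-distinguished and is absolutely irreducible over the quadratic subfield of $\QQ(\mu_p)$. The first condition holds because $k+1$ is odd, and the second follows from (\textbf{Im}).

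By the theorem of Momose and Ribet \cite{Rib}, there is an open normal subgroup of $G_\QQ$, with abelian quotient, whose image under $\rho_{f_\kappa}$ lies in a quaternion algebra over a $p$-adic field and contains an open subgroup of its norm one group. If this algebra were a division algebra, the image of $G_\QQ$ would be prosolvable, contrary to (\textbf{Im}). So it is a matrix algebra, and some $\rho_{f_\kappa}(\tau)$ is a non-trivial unipotent. Taking determinants shows that a power of $\tau$ fixes $\mu_{p^\infty}$. This power acts as a non-trivial unipotent on the self-dual twist.
\end{proof}

\begin{theorem}\label{thm:const}
Under the hypotheses of Theorem~\ref{main}, we have $\Lambda_f(0)=C\cdot h_f(Z_f(0),Z_f(0))$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:key} and~\ref{prop:aux}, $C_j=\Lambda_\theta(j)/H_\theta(j)$ for large $j$. Hence $C_j\to C$. If $f$ is generic, the theorem follows on taking the limit in $\Lambda_f(j)=C_jH_f(j)$.

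In general, \S\S\ref{ss:fam}--\ref{ss:L} and \S\ref{s:heights} show that
\[
e(f_\kappa)^{-1}\Lambda_{f_\kappa}(0)\qquad\text{and}\qquad C\,e(f_\kappa)^{-1}\,h_{f_\kappa}\bigl(Z_{f_\kappa}(0),Z_{f_\kappa}(0)\bigr)
\]
are the values at classical points of two analytic functions on the affinoid disc $U$. By Lemma~\ref{lem:generic} and the generic case, these functions agree at infinitely many points. So they are equal, and we evaluate them at $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{eq:goal}, it remains to see that $C=1$. The form $\theta$ has weight two and level prime to $p$, and it is non-ordinary. Kobayashi's theorem for such forms \cite{Ko13,Ko14} states that\footnote{Kobayashi's $p$-adic $L$-function is the product of those of $\theta$ and $\theta\otimes\epsilon_K$, with period $8\pi^2\langle\theta,\theta\rangle/\sqrt D$. It equals ours for the usual reason. Both extend to functions $L_1(\kappa,s)$, $L_2(\kappa,s)$ on the product of the Coleman family of $\theta$ with a component of cyclotomic weight space. The identity $L_1(\kappa,s)L_2(\kappa,s')=L_1(\kappa,s')L_2(\kappa,s)$ holds when $s,s'$ are critical integers for a classical $\kappa$, and hence everywhere. So the two functions are proportional at $\theta$. There they have the same values at characters of finite order \cite{Loe}, and these values are not all zero \cite{Roh}.}
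\[
\frac{d}{ds}L_p(\theta_{\alpha/K},s)\Big|_{s=1}=(1-\alpha^{-1})^4\,h_\theta(z_\theta,z_\theta).
\]
This is the equality $\Lambda_\theta(0)=H_\theta(0)$.
\end{proof}

\end{document}
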